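\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CutP}{\mathrm{CUT}^\square}
\newcommand{\CorP}{\mathrm{COR}^\square}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\I}{\mathrm{I}}

\title{Short proofs for the Avis--Ito facets of the cut polytope\\
  and the $\I_{mm22}$ Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
  \textbf{Abstract:}
  Avis and Ito placed the Grishukhin facet of $\CutP_7$ in a family of
  inequalities $I(G,H)$ for the cut polytope. They showed that, when $H$
  has at least three components, $I(G,H)$ is a facet exactly when $G$ has
  minimum degree at least two. We prove this theorem directly, by
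  evaluating a linear function on sets of at most five nodes. The proof
  needs no induction, no lifting lemma and no previously known facet.
  The same method proves their sufficient condition for the related
  inequality $I'(G,H,C)$ to be a facet. It also proves that the
  $\I_{mm22}$ Bell inequality is tight for every $m\ge1$, independently of
  both facet theorems and without triangular elimination.
\end{quote}

\section{Introduction}

The cut polytope $\CutP_N$ is the convex hull of the cuts of the complete
graph on $N$ nodes. Many of its facets fall into infinite families, such
as the hypermetric and clique-web inequalities~\cite{DL}. One facet of
$\CutP_7$, the \emph{Grishukhin inequality} $\Gr_7$~\cite{Gri}, stayed
outside the known families until Avis and Ito~\cite{AI} introduced the
inequalities $I(G,H)$, indexed by certain pairs of graphs. Their main
theorem decides from the degrees of $G$ whether $I(G,H)$ is a facet. They
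also gave a sufficient condition for a second family $I'(G,H,C)$, which
covers the facet $\Gr_8$ of De~Simone, Deza and Laurent~\cite{DDL}.

These results have an application in quantum theory, where the facets of
the correlation polytope $\CorP(\K_{m,m})$ are known as \emph{tight Bell
inequalities}. Collins and Gisin~\cite{CG} checked by computer that their
$\I_{mm22}$ inequality is tight for $m\le7$ and conjectured the same for
all $m$. Avis and Ito deduced the conjecture from their main theorem. The
review~\cite{BCPSW} refers to their paper for this fact, and we know of no
other proof of it or of the two facet theorems.

The proof of the main theorem in~\cite{AI} is an induction on the number
of edges of $H$. It starts from a theorem on hypermetric facets. Each step
switches the inequality, shows that a list of incidence vectors is
independent by reducing it to a $6\times6$ matrix, and applies the lifting
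lemma of~\cite{DL}. To reach $\I_{mm22}$, one then applies the triangular
elimination theorem of Avis, Imai, Ito and Sasaki~\cite{AIIS} twice (see
also~\cite{AII}), and treats $m\le2$ separately.

We will show that all of this can be omitted. In correlation coordinates,
the task is to show that weights on nodes and pairs of nodes must vanish
if they sum to zero inside every root of the inequality. The degree
condition forces each node weight to equal its own negative. After that,
the pair weights vanish one at a time. For $\I_{mm22}$ the argument is
shorter still, because the whole system of equations is triangular.

Several ingredients are not ours. Testing a facet by the linear functions
that vanish on it is a standard method; see~\cite{BM} for cut polytopes
and~\cite{ZG} for a recent use on other Bell inequalities. When $H$ has no
edges, $I(G,H)$ is one of Padberg's clique inequalities~\cite{Pad}.
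From~\cite{AI} we take the count that describes the roots, the triangle
inequality behind the ``only if'' part, and the change of variables for
$\I_{mm22}$; we reprove all three. The roots used in
Sections~\ref{sect:first} and~\ref{sect:second} are also of the shapes
found in the lifting steps of~\cite{AI}. What we add is the observation
that, taken in a suitable order, such roots determine all the weights
outright.

Section~\ref{sect:prelim} fixes notation and states the facet test.
Section~\ref{sect:first} proves the main theorem, and
Section~\ref{sect:second} treats $I'(G,H,C)$. Section~\ref{sect:bell}
proves the tightness of $\I_{mm22}$.

\section{Preliminaries} \label{sect:prelim}

\subsection{Cut polytopes}

\paragraph*{Definition}
For $S\subseteq\{1,\dots,N\}$, let $\delta_{uv}(S)$ be $1$ if $S$
separates $u$ from $v$ and $0$ otherwise. The vectors $\bm{\delta}(S)$
are the vertices of $\CutP_N$. We write
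$T(u,v;w)=x_{uv}-x_{uw}-x_{vw}$.

For a set $S$ of nodes of a graph $\Gamma$, let $\bm{p}(S)$ be the 0/1
vector that records which nodes and which edges of $\Gamma$ lie inside
$S$. The convex hull of these vectors is the \emph{correlation polytope}
$\CorP(\Gamma)$. The invertible linear substitution
\begin{equation}
  x_{u,n+1}=p_u,\qquad x_{uv}=p_u+p_v-2p_{uv}
  \qquad(1\le u,v\le n,\ u\ne v)
  \label{eq:cov}
\end{equation}
takes $\bm{p}(S)$ to $\bm{\delta}(S)$ for $S\subseteq\{1,\dots,n\}$. Every
cut has a side that avoids $n+1$, so this identifies $\CorP(\K_n)$ with
$\CutP_{n+1}$. It is the usual \emph{covariance mapping}~\cite{DL}.

\paragraph*{Weightings and roots}
A \emph{weighting} $q$ of $\Gamma$ assigns real numbers $q_u$ and $q_{uv}$
to the nodes and edges. Let $q(S)$ be the total weight of the nodes and
edges inside $S$, that is, the inner product of $q$ with $\bm{p}(S)$. For
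disjoint sets $S$ and $S'$, let $q(S,S')$ be the total weight of the edges
between them, so that
\[
  q(S\cup S')=q(S)+q(S')+q(S,S').
\]
We abbreviate $q(\{u\},S)$ to $q(u,S)$. A set $S$ is a \emph{root} of an
inequality if $\bm{p}(S)$ satisfies it with equality.

\begin{lem} \label{lem:test}
  A valid inequality $\bm{c}^{\mathrm T}\bm{p}\le1$ is a facet of
  $\CorP(\Gamma)$ if and only if $q=0$ is the only weighting with $q(S)=0$
  for every root $S$.
\end{lem}

\begin{proof}
  Let $\RR^d$ be the ambient space. The polytope has dimension $d$, since
  $\bm{p}(\emptyset)=0$ and the vectors $\bm{p}(\{u\})$ and
  $\bm{p}(\{u,v\})$, for nodes $u$ and edges $uv$, form a triangular
  basis. The hyperplane $\bm{c}^{\mathrm T}\bm{p}=1$ avoids the origin.
  Hence the face has dimension $d-1$ exactly when its vertices span
  $\RR^d$, that is, when no nonzero $q$ is orthogonal to all of them.
\end{proof}

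\subsection{Bell inequalities}

Let $\A_1,\dots,\A_m$ and $\B_1,\dots,\B_m$ be the two sides of
$\K_{m,m}$. The \emph{$\I_{mm22}$ inequality}~\cite{CG} for
$\CorP(\K_{m,m})$ is
\begin{equation}
  -p_{\A_1}-\sum_{j}(m-j)p_{\B_j}
  -\sum_{i+j=m+2}p_{\A_i\B_j}+\sum_{i+j\le m+1}p_{\A_i\B_j}\le0,
  \label{eq:bell}
\end{equation}
where $i$ and $j$ range over $1,\dots,m$.

\section{Inequality $I(G,H)$: A direct proof of the facet criterion}
  \label{sect:first}

We begin with the definition from~\cite{AI}. Partition $V=\{1,\dots,n\}$
into $k$ \emph{blocks} $V_1,\dots,V_k$ of size one or two, and let
$H=(V,F)$ have the two-node blocks as its edges. Let $G=(V,E)$ have no
edge within a block and exactly one edge between any two blocks. Then
$I(G,H)$ is the inequality
\begin{equation}
  \sum_{uv\in E}T(u,v;n+1)-\sum_{uv\in F}T(u,v;n+1)
  +2\sum_{V_i=\{u\}}x_{u,n+1}\le2.
  \label{eq:I}
\end{equation}
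For example, take four one-node blocks and one two-node block whose nodes
both have degree two in $G$. This gives $\Gr_7$, up to a symmetry of
$\CutP_7$~\cite{AI}.

Degrees and neighbors always refer to $G$. In a two-node block, $u'$
denotes the \emph{partner} of $u$. We say that $u$ \emph{misses} a block
$Y$ if $Y$ contains neither $u$ nor a neighbor of $u$. For distinct blocks
$X$ and $Y$, exactly one node of $X$ does not miss $Y$. Thus a node
without a partner misses no block, and a node $u$ with a partner misses
exactly $\deg u'$ blocks, namely those containing the neighbors of $u'$.

Under \eqref{eq:cov} we have $T(u,v;n+1)=-2p_{uv}$, and \eqref{eq:I}
becomes
\begin{equation}
  \sum_{V_i=\{u\}}p_u+\sum_{uv\in F}p_{uv}-\sum_{uv\in E}p_{uv}\le1.
  \label{eq:Icor}
\end{equation}
Call an edge of $G$ inside a set $S\subseteq V$ a \emph{surplus edge} of
$S$ unless it joins two blocks contained in $S$.

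\begin{prop}[{\cite[Proposition~5]{AI}}] \label{prop:roots}
  Inequality \eqref{eq:Icor} is valid. Its roots are the sets that contain
  exactly one or two blocks and have no surplus edge.
\end{prop}

\begin{proof}
  Suppose that $S$ contains $a$ blocks and $b$ edges of $G$, of which $s$
  are surplus. Then $b=\binom a2+s$, and the slack of \eqref{eq:Icor} at
  $S$ is
  \begin{equation}
    f(S)=1-a+b=\tfrac12(a-1)(a-2)+s.
    \label{eq:slack}
  \end{equation}
  Both terms on the right are nonnegative. They both vanish exactly when
  $a\in\{1,2\}$ and $s=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem~6]{AI}}] \label{thm:main}
  For $k\ge3$, the inequality $I(G,H)$ defines a facet of $\CutP_{n+1}$
  exactly when $G$ has minimum degree at least two.
\end{thm}

\begin{proof}
  We apply Lemma~\ref{lem:test} to \eqref{eq:Icor}. Suppose that all
  degrees are at least two, so that every node with a partner misses at
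  least two blocks. Let $q$ be a weighting of $\K_n$ that vanishes on the
  roots. For distinct blocks $X,Y$ and a node $u$ that misses $Y$, the
  sets $X$, $X\cup Y$ and $\{u\}\cup Y$ are roots. Hence
  \begin{equation}
    q(X)=0,\qquad q(X,Y)=0,\qquad q(u,Y)=-q_u.
    \label{eq:basic}
  \end{equation}

  \emph{Weights within a block.}
  If $u$ has a partner, it misses two blocks $Y$ and $Z$, and the root
  $\{u\}\cup Y\cup Z$ gives
  \[
    0=q_u+q(u,Y)+q(u,Z)=-q_u.
  \]
  Together with $q(X)=0$, this shows that all $q_u$ and all $q_{uu'}$
  vanish. In particular, $q(u,Y)=0$ whenever $u$ misses $Y$.

  \emph{Weights from a node $u$ to a block $Y$ that it misses.}
  These weights sum to zero, so it is enough to show that one of them
  vanishes when $|Y|=2$. Choose another block $Z$ missed by $u$, and let
  $v$ be the node of $Y$ that misses $Z$. The root $\{u,v\}\cup Z$ gives
  \[
    0=q_{uv}+q(u,Z)+q(v,Z)=q_{uv}.
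  \]

  \emph{Weights on edges of $G$.}
  Let $xy\in E$ join the blocks $X$ and $Y$. In every other pair between
  $X$ and $Y$, one of the nodes misses the opposite block, so that pair
  has weight zero. Hence $q_{xy}=q(X,Y)=0$. We have shown that $q=0$, and
  $I(G,H)$ is a facet.

  \medskip
  Conversely, suppose that $\deg u\le1$. A node without a partner has
  degree $k-1\ge2$, so $u'$ exists. Let $z\in\{0,1\}^V$ be the indicator
  vector of $S$, and let $v$ be the neighbor of $u$. If there is no
  neighbor, read $z_v$ as $0$. Since $z_{u'}^2=z_{u'}$, the formula
  \[
    q(S)=(z_{u'}-z_u)(z_{u'}-z_v)
  \]
  defines a weighting with $q_{u'}=1$. There are two ways to have
  $q(S)\ne0$. If $(z_{u'},z_u,z_v)=(0,1,1)$, then $uv$ is a surplus edge.
  If $(z_{u'},z_u,z_v)=(1,0,0)$, then any block contained in $S$ is missed
  by $u$, and so is joined to $u'$ by a surplus edge. In neither case is
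  $S$ a root. Thus $q$ vanishes on all roots, and $I(G,H)$ is not a facet.
\end{proof}

\section{Inequality $I'(G,H,C)$: One more node} \label{sect:second}

Suppose that $G$ contains a four-cycle $C$ with node set $V_C$. Its nodes
lie in four different blocks: adjacent nodes cannot share a block, and if
opposite nodes did, two edges would join the same pair of blocks. We call
these the \emph{cycle blocks}. The inequality $I'(G,H,C)$ of~\cite{AI} is
obtained by adding $\sum_{u\in V_C}(x_{u,n+1}-x_{u,n+2})$ to the left side
of \eqref{eq:I}.

Put $r=n+2$ and use \eqref{eq:cov} with $u,v\in V\cup\{r\}$. The effect is
to add $\sum_{u\in V_C}p_{ur}-2p_r$ to the left side of \eqref{eq:Icor}.
For $S\subseteq V$, write $c(S)=|S\cap V_C|$. The slack of the new
inequality is $f(S)$ at $S$, and $f(S)+2-c(S)$ at $S\cup\{r\}$.

\begin{prop}[{\cite[Proposition~8]{AI}}]
  Every point of $\CutP_{n+2}$ satisfies $I'(G,H,C)$.
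\end{prop}

\begin{proof}
  We need $f(S)\ge c(S)-2$, which is clear if $c(S)\le2$. If $c(S)=3$,
  then $S$ contains two edges of $G$, so it is not a root of
  \eqref{eq:Icor} and $f(S)\ge1$. If $c(S)=4$, then $b\ge4$ in
  \eqref{eq:slack}. The first expression there gives $f(S)\ge2$ for
  $a\le3$, and the second gives $f(S)\ge3$ for $a\ge4$.
\end{proof}

A node of $C$ is \emph{free} if it misses the block of the opposite node
of $C$. The hypotheses below are those of~\cite{AI}, stated without a
labelling of the nodes.

\begin{thm}[{\cite[Theorem~9]{AI}}] \label{thm:second}
  Suppose that $G$ has minimum degree at least two, and that each block
  $X$ other than the cycle blocks has one of the following properties:
  \begin{enumerate}[(i)]
    \item $X$ has two nodes, each of which misses exactly two cycle
      blocks;
    \item some free node of $C$ misses $X$.
  \end{enumerate}
  Then $I'(G,H,C)$ defines a facet of $\CutP_{n+2}$.
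\end{thm}

\begin{proof}
  Let $q$ be a weighting of the complete graph on $V\cup\{r\}$ that
  vanishes on the roots. These include the roots of $I(G,H)$, so all
  weights within $V$ vanish by Theorem~\ref{thm:main} and
  Lemma~\ref{lem:test}. The roots containing $r$ now give
  \[
    q_r+q(r,S)=0\qquad\text{whenever }f(S)=c(S)-2.
  \]
  This applies to every union of two or three cycle blocks. Subtracting,
  we get $q(r,Y)=0$ for each cycle block $Y$, and then $q_r=0$. Taking
  $S=\{u\}\cup Y\cup Z$, we obtain
  \begin{equation}
    q_{ru}=0\qquad\text{if $u\notin V_C$ misses two cycle blocks $Y$
      and $Z$.}
    \label{eq:two}
  \end{equation}
  The partner of a node $v\in V_C$, if there is one, misses the blocks of
  the two neighbors of $v$ on $C$. So \eqref{eq:two} and $q(r,Y)=0$ show
  that all weights from $r$ to the cycle blocks vanish.

  Let $X$ be any other block. In case~(i), \eqref{eq:two} applies to both
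  of its nodes. In case~(ii), let $v$ be the free node and $Y$ the cycle
  block opposite to it. Taking $S=\{v\}\cup X\cup Y$ gives $q(r,X)=0$,
  which suffices if $|X|=1$. If $|X|=2$, each of the four cycle blocks is
  missed by a node of $X$. Hence \eqref{eq:two} applies to one of the two
  nodes, and $q(r,X)=0$ settles the other. Thus $q=0$, and
  Lemma~\ref{lem:test} applies.
\end{proof}

\section{Tightness of $\I_{mm22}$: A triangular system} \label{sect:bell}

This section uses only Lemma~\ref{lem:test} and
Proposition~\ref{prop:roots}. As in~\cite{AI}, we first bring
\eqref{eq:bell} into the form \eqref{eq:Icor}. Renaming $\B_j$ as
$\B_{m+2-j}$ turns it into
\[
  -p_{\A_1}-\sum_{j=2}^{m+1}(j-2)p_{\B_j}-\sum_{i=2}^m p_{\A_i\B_i}
  +\sum_{1\le i<j\le m+1}p_{\A_i\B_j}\le0.
\]
Next we substitute $1-p_{\A_i}$ for $p_{\A_i}$ and
$p_{\B_j}-p_{\A_i\B_j}$ for $p_{\A_i\B_j}$. This affine involution
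permutes the vertices $\bm{p}(S)$ by complementing $S$ on the $\A$ side,
so it preserves validity and facets. The coefficient of $p_{\B_j}$ becomes
$-(j-2)-1+(j-1)=0$ for $j\le m$, and $-(m-1)+m=1$ for $j=m+1$. We arrive
at
\begin{equation}
  p_{\A_1}+p_{\B_{m+1}}+\sum_{i=2}^m p_{\A_i\B_i}
  -\sum_{1\le i<j\le m+1}p_{\A_i\B_j}\le1.
  \label{eq:bell2}
\end{equation}
This is \eqref{eq:Icor} with $E=\{\A_i\B_j\mid i<j\}$ and with the blocks
\[
  V_1=\{\A_1\},\qquad V_i=\{\A_i,\B_i\}\quad(2\le i\le m),\qquad
  V_{m+1}=\{\B_{m+1}\}.
\]
By Proposition~\ref{prop:roots}, it is valid for $\CorP(\K_{m,m})$, and
every set in the following table is a root.
\[
  \begin{array}{l|l|l}
    \text{root} & \text{range} & \text{new weight}\\ \hline
    \{\A_1\}            &                 & q_{\A_1}\\
    \{\B_{m+1}\}        &                 & q_{\B_{m+1}}\\
    \{\A_1,\A_i\}       & 2\le i\le m     & q_{\A_i}\\
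    \{\B_j,\B_{m+1}\}   & 2\le j\le m     & q_{\B_j}\\
    V_i                 & 2\le i\le m     & q_{\A_i\B_i}\\
    \{\A_i\}\cup V_j    & 2\le j<i\le m   & q_{\A_i\B_j}\\
    V_i\cup V_j         & 1\le i<j\le m+1 & q_{\A_i\B_j}
  \end{array}
\]
Let $q$ be a weighting of $\K_{m,m}$ that vanishes on the roots. There are
no weights between nodes on the same side. For each root $S$ in the table,
$q(S)$ is therefore the weight in the last column plus weights from
earlier rows. Every weight occurs in the last column, so reading down the
table gives $q=0$. Lemma~\ref{lem:test} now yields the result, with no
exception for small $m$.

\begin{thm}[{\cite[Theorem~10]{AI}}]
  The $\I_{mm22}$ inequality \eqref{eq:bell} defines a facet of
  $\CorP(\K_{m,m})$ for every $m\ge1$.
\end{thm}

\end{document}
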